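\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\trdeg}{tr.deg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Efficient generation in multigraded rings]{On efficient generation of ideals in monoid algebras and multigraded rings}
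\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a Noetherian ring of dimension $d$ and $A$ be a finitely generated $\Z^r$-graded $R$-subalgebra of $R[X_1^{\pm1},\ldots,X_r^{\pm1}]$, for instance an affine monoid algebra or a multi-Rees algebra. Let $I$ be an arbitrary ideal of $A$, $\fc$ be a homogeneous ideal and $P$ be a projective module of rank $n\geq\max\{d+1,\dim A/I+2\}$ with $2n\geq\dim A+3$. We prove that every surjection $P\to I/\fc I^2$ lifts to a surjection $P\to I$. The last inequality can be relaxed by one for affine algebras over $\Z$ or an algebraically closed field. Consequently, over algebraically closed and finite fields, Mohan Kumar's theorem on efficient generation holds with its original bound on every affine toric variety, normal or not, and Nori's homotopy question has an affirmative answer on these varieties. We also treat arbitrary affine varieties with a torus action, with a sharp bound in terms of the complexity.
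\end{abstract}
\maketitle

\section{Introduction}

Serre's problem gave rise to three lines of work: splitting of projective modules, cancellation, and the number of generators of ideals. For polynomial rings all three were developed soon after the theorem of Quillen and Suslin. The basic result in the third line is due to Mohan Kumar \cite{MK}. We write $\mu$ for the minimal number of generators.

\begin{theorem}[Mohan Kumar]\label{mk}
Let $I$ be an ideal of a polynomial ring $A$ over a field. If $\mu(I/I^2)\geq\dim A/I+2$, then $\mu(I)=\mu(I/I^2)$.
\end{theorem}

Mandal \cite{Ma1} extended this to ideals containing a monic polynomial over an arbitrary Noetherian ring. Nori \cite[Appendix]{Ma2} asked for a homotopy version, which is usually stated as follows. Let $I\subset A[T]$ be an ideal of height $n$ with $2n\geq\dim A+3$, and $P$ be a projective $A$-module of rank $n$. Does every surjection $P[T]\to I/TI^2$ lift to a surjection $P[T]\to I$? The answer is affirmative if $I$ contains a monic polynomial \cite{Ma2}, or if $A$ is a smooth affine domain over an infinite perfect field \cite{BS1,BK}. An example of Bhatwadekar, Mohan Kumar and Srinivas shows that it can be negative for a normal graded ring with an isolated singularity. For further work on the singular case we refer to \cite{BD,J}.

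The first two lines have been carried well beyond polynomial rings. Gubeladze proved that projective modules over seminormal affine monoid algebras over a field are free \cite{Gu1}, and that unimodular rows of length at least $\max\{3,\dim R+2\}$ over $R[M]$ are elementarily completable for every cancellative monoid $M$ \cite{Gu2}. Garg and Gupta \cite{GG} proposed that such results, with bounds set by $\dim R$, should hold for graded $R$-subalgebras of Laurent polynomial rings. They proved splitting and cancellation in the case of one variable. Much less is known about the third line. The results known to us treat ideals of maximal or nearly maximal height, as in the work of Keshari and Zinna \cite{KZ} on discrete Hodge algebras. This leads to two questions on a $\Z^r$-graded $R$-subalgebra $A$ of $R[X_1^{\pm1},\ldots,X_r^{\pm1}]$, where $\deg X_i$ is the $i$-th basis vector. To our knowledge, both are open already for $A=\mathbb{C}[M]$.

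\begin{question}\label{Q1}
Does Theorem \ref{mk} hold for the ideals $I$ of $A$ with $\mu(I/I^2)>\dim R$?
\end{question}

\begin{question}\label{Q2}
Does Nori's question have an affirmative answer over $A$ for $n>\dim R$, whatever the singularities of $A$ may be?
\end{question}

We deal with both by one lifting theorem. Call an integer $n\geq2$ \emph{admissible} for a Noetherian ring $A$ if one of the following holds:
\begin{itemize}
\item $2n\geq\dim A+3$;
\item $2n\geq\dim A+2$, and $A$ is finitely generated over $\Z$ or over an algebraically closed field.
\end{itemize}

\begin{theorem}[Corollary \ref{sub}]\label{main1}
Let $R$ be a Noetherian ring of dimension $d$. Let $A$ be a finitely generated $\Z^r$-graded $R$-subalgebra of $R[X_1^{\pm1},\ldots,X_r^{\pm1}]$, or a quotient of such an algebra by a homogeneous ideal. Let $I$ be any ideal of $A$, $\fc$ be a homogeneous ideal and $P$ be a projective $A$-module of admissible rank
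\[n\geq\max\{d+1,\ \dim A/I+2\}.\]
Then every surjection $P\to I/\fc I^2$ lifts to a surjection $P\to I$.
\end{theorem}

The ideal $I$ need not be homogeneous or contain a monic polynomial, and it may meet the singular locus in any way. The ring $A$ need not be normal or reduced. Admissibility costs little: in an affine domain, the inequalities $n\geq\Ht I$ and $n\geq\dim A/I+2$ already give $2n\geq\dim A+2$.

\begin{theorem}[Corollaries \ref{eff} and \ref{nori}]\label{main2}
Let $R$ be an affine domain over an algebraically closed or finite field $k$, and let $A$ be finitely generated over $R$. Then Questions \ref{Q1} and \ref{Q2} have affirmative answers. In particular, Theorem \ref{mk} holds for $A=k[M]$, for every finitely generated submonoid $M$ of $\Z^r$.
\end{theorem}

The method applies to every torus action.

\begin{theorem}[Corollary \ref{torus}]\label{main3}
Let $A$ be a $\Z^r$-graded affine domain over a field, whose degrees generate $\Z^r$, and let $c=\dim A-r$. Then the conclusion of Theorem \ref{main1} holds for every admissible $n\geq\max\{c+2,\dim A/I+2\}$.
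\end{theorem}

The bounds $d+1$ and $c+2$ are sharp. In fact the example of Bhatwadekar, Mohan Kumar and Srinivas occurs exactly at $n=c+1$, see Example \ref{sharp}. We also show that the Euler class groups of these rings vanish in the above ranges, and we bound the number of equations of their subvarieties.

The paper is organized as follows. Section 2 collects the tools. The main one is a relative form of the subtraction principle of Bhatwadekar and Sridharan, which lets us replace an ideal by a residual one.

Section 3 contains the core of the argument. We consider ideals supported in the open set where a given system of homogeneous generators is invertible. To each rational cone we attach a partial compactification of this open set. By passing to residual ideals we shrink the cone, one generator at a time, until Mandal's theorem applies. The use of interior monomials and shrinking cones comes from Gubeladze's pyramidal descent \cite{Gu1,Gu2}. There are two new points. Lemma \ref{delete} removes an arbitrary generator of the cone by an explicit formula, so neither pyramids nor patching diagrams are needed. Moreover, the cones live in the lattice of exponents of the generators and not in the lattice of degrees, which is why the argument reaches beyond monoid algebras.

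In Section 4 we reduce the general problem to this situation by Noetherian induction, and derive the applications. There we make $P$ free by inverting a homogeneous element, as Garg and Gupta \cite{GG} do in their adaptation of Lindel's method \cite{Lin}.

Two limitations should be stated. Over a general base ring we do not settle the borderline case $2n=\dim A+2$. Also, the bound $d+1$ is proved for the fine grading only. For subalgebras that are graded merely by total degree, as in the questions of \cite{GG}, our method gives only the bound of Theorem \ref{main}.

\section{Preliminaries}

All rings are commutative, Noetherian and of finite dimension. Projective modules are finitely generated and of constant rank. The unit ideal has infinite height, and the zero ring has dimension $-\infty$. For $f\in P^*=\operatorname{Hom}_A(P,A)$ we denote the ideal $f(P)$ by $(f)$. Elements of $A^n$ are regarded as columns, $e_1,\ldots,e_n$ is the standard basis, and $(g)$ is the ideal generated by the entries of $g\in A^n$. A surjection $P\to I/\fc I^2$ is represented by an $f\in P^*$ with $(f)+\fc I^2=I$. To lift it is to find $f'\equiv f\pmod{\fc I^2}$ with $(f')=I$.

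We use four known results. The first is a consequence of a theorem of Eisenbud and Evans \cite{EE1}, cf.\ \cite[p.~1420]{Pl}.

\begin{lemma}\label{ee}
Let $P$ be a projective $A$-module of rank $n$, $f\in P^*$ and $a\in A$. Then there is $\beta\in P^*$ such that every prime containing $(f+a\beta)$ but not $a$ has height at least $n$.
\end{lemma}

The second is a special case of \cite[Theorem 2.1]{Ma2}.

\begin{theorem}[Mandal]\label{mandal}
Let $I\subset B[T]$ be an ideal which contains a monic polynomial and is comaximal with $T$. Let $n\geq\dim B[T]/I+2$, and let $f\in B[T]^n$ satisfy $(f)+I^2=I$. Then there is $g\equiv f\pmod{I^2}$ with $(g)=I$ and $g(0)=e_1$.
\end{theorem}

The third follows by repeated use of \cite[Chapter III, Lemma 3.2]{Lam}.

\begin{lemma}[Bass, Suslin]\label{lead}
An ideal of $B[Y_1,\ldots,Y_k]$ of height greater than $\dim B$ contains a polynomial whose leading coefficient in the lexicographic order is $1$.
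\end{lemma}

The fourth combines theorems of Bass \cite{Bass}, Suslin \cite{Su} and Vaserstein \cite{VS}. The case $n=2$ is trivial.

\begin{theorem}\label{compl}
Let $n\geq2$. Assume that $\dim B\leq n-2$, or that $\dim B\leq n-1$ and $B$ is finitely generated over $\Z$ or an algebraically closed field. Then every unimodular element of $B^n$ is a column of an invertible matrix.
\end{theorem}

A standard device gives the relative version.

\begin{lemma}\label{rel}
Let $B$ and $n$ be as in Theorem \ref{compl}. Let $b\in B$, and let $u\in B^n$ be unimodular with $u\equiv e_n\pmod b$. Then $u=\alpha e_n$ for some $\alpha\in\GL_n(B)$ with $\alpha\equiv1\pmod b$.
\end{lemma}

\begin{proof}
Write $u=e_n+bu'$. Every prime of $B[T]/(T^2-bT)$ contains $T$ or $T-b$, so $e_n+Tu'$ is unimodular over this ring. The ring is finite over $B$. Hence $e_n+Tu'=\beta(T)e_n$ for an invertible matrix $\beta(T)$. Take $\alpha=\beta(b)\beta(0)^{-1}$.
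\end{proof}

The next two lemmas are relative forms of familiar facts about Euler class groups, cf.\ \cite{BS2}.

\begin{lemma}\label{move}
Let $I,\fc$ be ideals of $A$, $P$ be projective of rank $n$, and $f\in P^*$ satisfy $(f)+\fc I^2=I$. Then there are $f'\equiv f\pmod{\fc I^2}$ and an ideal $J$ such that
\[(f')=I\cap J,\qquad J+\fc I=A,\qquad \Ht J\geq n.\]
\end{lemma}

\begin{proof}
By Nakayama's lemma there is $a\in\fc I$ with $(1-a)I\subset(f)$. Choose $f'=f+a^2\beta$ by Lemma \ref{ee}, and put $J=((f'):I)$. Since $(f')+\fc I^2=I$, Nakayama's lemma gives $J+\fc I=A$. Then $(f')=I\cap J$, as one checks locally. If a prime $\p$ contains $a$, then $(f)_\p=I_\p$ and $a^2\in\p I$, so $(f')_\p=I_\p$ and $J\not\subset\p$. Hence all primes containing $J$ have height at least $n$.
\end{proof}

\begin{lemma}\label{square}
Let $n\geq2$, $g\in A^n$ and $I=(g)$. Assume that some entry of $g$ is a unit modulo an ideal $\fb$, and let $u$ be a unit modulo $I$. Then there is $g'\in A^n$ with
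\[(g')=I,\qquad g'\equiv e_1\pmod{\fb},\qquad g'\equiv u^2g\pmod{I^2}.\]
\end{lemma}

\begin{proof}
A product of elementary matrices over $A/\fb$ takes $g$ to $e_1$. Since $I+\fb=A$, it lifts to such a product over $A$ which is the identity modulo $I$. So we may assume $g\equiv e_1\pmod\fb$. We may also assume $u\equiv1\pmod\fb$. Choose $v$ such that $w=1-uv\in\fb\cap I^2$, and write $w=\sum c_ig_i$. Replace $g_1,g_2$ by
\[h_1=ug_1+c_2w,\qquad h_2=ug_2-c_1w.\]
Modulo $(g_3,\ldots,g_n)$ we have $c_1h_1+c_2h_2\equiv uw$ and $g_2h_1-g_1h_2\equiv w^2$. Thus the ideal $(h_1,h_2,g_3,\ldots,g_n)$ contains $w=uvw+w^2$. So $u$ is a unit modulo this ideal, and the ideal equals $I$. This operation does not change $g$ modulo $\fb$, and it multiplies two entries by $u$ modulo $I^2$. We perform it for the pairs of indices $(1,2),(2,3),\ldots,(n,1)$ in turn.
\end{proof}

For $\fb=A$ and ideals of height $n$ with $2n\geq\dim A+3$, the following is a case of the known subtraction principle \cite{BS3,BK}. We give a direct proof, which controls the result modulo $\fb$ and covers all admissible $n$.

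\begin{lemma}[Subtraction]\label{subtr}
Let $\fb$ be an ideal of $A$ with $\sqrt\fb=\sqrt{xA}$, and let $n$ be admissible for $A_x$. Let $P$ be a projective module with an isomorphism $\iota:A_x^n\to P_x^*$. Let $f\in P^*$ satisfy $(f)=I\cap J$, where $I+J=A$ and $\dim A/I\leq n-2$. Suppose that there is $g\in A^n$ with
\[(g)=J,\qquad g\equiv e_1\pmod\fb,\qquad \iota g\equiv f\pmod{J^2P_x^*}.\]
Then there is $f'\equiv f\pmod{\fb I^2}$ with $(f')=I$.
\end{lemma}

\begin{proof}
We may add multiples of $g_n$ to the other entries of $g$, changing $\iota$ accordingly. As $g_n\in\fb$, this preserves the hypotheses. The column $g$ is unimodular modulo $I$, and $\dim A/I\leq n-2$. By Lemma \ref{ee} over $A/I$, we may assume that $\fk=(g_1,\ldots,g_{n-1})$ is comaximal with some $a\in I$. Adding multiples of $ag_n$, we may further assume that every prime containing $\fk$ but not $g_n$ has height at least $n-1$. Thus $\fk+\fb I=A$. In particular, $x$ is a unit modulo $\fk$ and modulo $J^2$.

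Choose $\sigma:A^n\to P^*$ congruent to $\iota$ modulo $J$. Then $f-\sigma g\in J^2P^*=\sum g_iJP^*$. After changing $\sigma$ by a map with values in $JP^*$, we have $f=\sigma g$.

We claim that $\sigma$ can be chosen invertible modulo $\fk$. Put $B=A/\fk$, and identify $P^*/\fk P^*$ with $B^n$ by $\iota$. Over $B$ we have $\sigma\equiv1\pmod{g_n}$ and $f=g_nu$, where $u=\sigma e_n$. The entries of $f$ generate $g_nB$. So $u$ is unimodular, both at the primes which contain $g_n$ and at those which do not. Let $B'$ be the image of $B$ in $B_{g_n}$. It is a quotient of $A_x$ by an ideal of height at least $n-1$, so
\[\dim B'\leq\dim A_x-n+1.\]
By admissibility, Lemma \ref{rel} completes $u$ over $B'$. Lifting the first $n-1$ columns, we get a matrix $\alpha$ over $B$ with $\alpha e_n=u$ and $\alpha\equiv1\pmod{g_n}$, which is invertible over $B'$. Every prime of $B$ contains $g_n$ or comes from $B'$, so $\alpha$ is invertible. For $i<n$ choose $\pi_i\in P^*$ with $\alpha e_i=\sigma e_i+g_n\pi_i$ over $B$. Replace $\sigma e_i$ by $\sigma e_i+g_n\pi_i$ for $i<n$, and $\sigma e_n$ by $\sigma e_n-\sum_{i<n}g_i\pi_i$. Then $f=\sigma g$ still holds and $\sigma\equiv\alpha\pmod\fk$. The claim is proved.

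Let $\fd$ be the annihilator of the cokernel of $\sigma$. It is comaximal with $\fk$. Choose $t\in\fd\fb I^2$ with $t\equiv1\pmod\fk$, and set
\[f'=\sigma\bigl(g+t(1-g_n)e_n\bigr).\]
Then $f'\equiv f\pmod{\fd\fb I^2}$, so $(f')\subset I$. The column $g+t(1-g_n)e_n$ is unimodular, since its last entry is $1$ modulo $\fk$. If a prime $\p$ does not contain $\fd$, then $\sigma_\p$ is an isomorphism, and $(f')_\p=A_\p=I_\p$. If $\p\supset\fd$, then $\p\not\supset J$. So $(f)_\p=I_\p$, and $(f')_\p=I_\p$ by Nakayama's lemma. Hence $(f')=I$.
\end{proof}

\section{Lifting generators by shrinking cones}

In this section $F$ is a $\Z^r$-graded domain, $R$ is a Noetherian subring of $F_0$, and $n$ is admissible for $F$. We fix a homomorphism $\chi:\Z^l\to F^\times$ whose values are homogeneous and span $F$ as an $R$-module. We call these values monomials; they need not be linearly independent. Let $K\subset\Q^l$ be the subspace spanned by the $v\in\Z^l$ with $\deg\chi(v)=0$.

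A \emph{cone} is a finitely generated convex cone $C\subset\Q^l$. It may contain lines, and we put $L(C)=C\cap(-C)$. We call $C$ \emph{full} if it spans $\Q^l$. Let $A_C\subset F$ be the $R$-span of $\chi(C\cap\Z^l)$. This is a finitely generated $R$-algebra by Gordan's lemma. If $C$ is full, the monomials $\chi(v)$ with $v$ in the interior of $C$ span an ideal $\fb_C$ of $A_C$. For full cones $C\subset D$ we have $\fb_C\subset\fb_D$.

An ideal $I$ of $F$ is \emph{finite over $C$} if $F/I$ is a finite $A_C$-module. By a valuation of $F/I$ we mean a valuation $\nu$ of the residue field of a prime containing $I$. By the valuative criterion for integrality, $I$ is finite over $C$ if and only if every valuation of $F/I$ which is nonnegative on $A_C$ is nonnegative on $F$. We extend $v\mapsto\nu(\chi(v))$ to a $\Q$-linear map on $\Q^l$, also denoted by $\nu$.

\begin{lemma}\label{dict}
Let $C$ be a full cone, $v\in\Z^l$ be an interior point of $C$, and $x=\chi(v)$.
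\begin{enumerate}
\item Every element of $F$ is carried into $\fb_C$ by a power of $x$. Moreover $F=(A_C)_x$ and $\sqrt{\fb_C}=\sqrt{xA_C}$.
\item The map $I\mapsto I_C=I\cap A_C$ is a bijection from the ideals of $F$ which are finite over $C$ to the ideals of $A_C$ comaximal with $\fb_C$. For such ideals, $A_C/I_C^j=F/I^j$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in\Z^l$ and large $k$, the point $w+kv$ is interior. If $w$ is interior, then $kw-v\in C$ for large $k$. This gives (1). If $x^{-1}$ is integral over $A_C$ modulo $I$, then $x$ is a unit modulo $I_C$. The rest of (2) follows from (1) by localization.
\end{proof}

\begin{definition}
A \emph{pair} $(I,f)$ consists of an ideal $I$ of $F$ with $\dim F/I\leq n-2$ and a column $f\in F^n$ with $(f)+I^2=I$. It is finite over $C$ if $I$ is. It \emph{lifts to} a full cone $C$ if there is $g\in A_C^n$ such that $g\equiv e_1\pmod{\fb_C}$, $g\equiv f\pmod{I^2}$, and the entries of $g$ generate $I$ in $F$.
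\end{definition}

By Lemma \ref{dict}, such a column $g$ generates $I_C$ in $A_C$. Note that an ideal $J$ of height at least $n$ satisfies $\dim F/J\leq n-2$, by admissibility. Our aim is to show that a pair which is finite over $C$ lifts to $C$. We first restate the subtraction lemma.

\begin{lemma}\label{link}
Let $C$ be full, and let $h\in A_C^n$ have an entry congruent to $1$ modulo $\fb_C$. Suppose that $h$ generates $I\cap J$ in $F$, where $I+J=F$ and both $F/I$ and $F/J$ have dimension at most $n-2$. If $(J,h)$ lifts to $C$, then so does $(I,u^2h)$ for every $u\in F^\times$.
\end{lemma}

\begin{proof}
By Lemma \ref{dict}, both ideals are finite over $C$, and $h$ generates $I_C\cap J_C$ in $A_C$. Lemma \ref{subtr} gives a column which generates $I_C$ and is congruent to $h$ modulo $\fb_CI_C^2$. Now apply Lemma \ref{square}, using $A_C/I_C=F/I$.
\end{proof}

The next lemma is the end point of the descent.

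\begin{lemma}\label{monic}
Let $C$ be full, and let $H\supset K$ be a hyperplane spanned by $C_0=C\cap H$. Then every pair which is finite over $C_0$ lifts to $C$.
\end{lemma}

\begin{proof}
Write $H=\ker\lambda$, where $\lambda(\Z^l)=\Z$ and $\lambda$ takes a positive value on $C$. Take a lattice point with $\lambda=1$, and add to it a large multiple of a lattice point in the relative interior of $C_0$. We obtain an interior lattice point $v$ of $C$ with $\lambda(v)=1$. Put $x=\chi(v)$, $B=A_{C_0}$ and $C_1=C_0+\Q_{\geq0}v$. Since $\lambda(K)=0$, the form $\lambda$ defines a $\Z$-grading of $F$, in which $B$ has degree $0$ and $x$ has degree $1$. Thus $A_{C_1}=B[x]$ is a polynomial ring.

Let $(I,f)$ be finite over $C_0$. Then $I_{C_1}$ contains a monic polynomial in $x$. By Lemma \ref{dict}, it is comaximal with $x$, and $I_{C_1}/I_{C_1}^2=I/I^2$. Theorem \ref{mandal} gives generators $g\equiv f\pmod{I^2}$ of $I_{C_1}$ with $g\equiv e_1\pmod{xB[x]}$. As $xB[x]\subset\fb_C$, the pair lifts to $C$.
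\end{proof}

Now we come to the descent step. The idea of multiplying local generators by a high even power of an element, in order to obtain a monic residual ideal, is familiar from monic inversion arguments over polynomial rings, cf.\ \cite{BK,DS}.

\begin{lemma}\label{delete}
Let $C'$ be a cone and $m\in\Z^l$. Assume that $C=C'+\Q_{\geq0}m$ is full, and put $D=C'+\Q m$. Let $(I,f)$ be a pair which is finite over $C$ and lifts to $D$. Then there are $h\in A_C^n$, $u\in F^\times$ and an ideal $J$ of $F$ such that
\begin{enumerate}
\item $h_n\equiv1\pmod{\fb_C}$ and $h\equiv u^2f\pmod{I^2}$;
\item $I+J=F$, $\Ht J\geq n$, and $h$ generates $I\cap J$ in $F$;
\item $J$ is finite over $C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be a lift to $D$, so that $g$ generates $I_D$ in $A_D$. It remains a lift if we add $A_D$-multiples of $g_n^2$ to $g_1,\ldots,g_{n-1}$. By Lemma \ref{ee}, we may assume that the minimal primes $\p_1,\ldots,\p_s$ of $\fk=(g_1,\ldots,g_{n-1})F$ which do not contain $g_n$ have height at least $n-1$.

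Since $I$ is finite over $C$, it contains $1-b$ for some $b\in\fb_C$. Write
\[(1-b)^2=c_1g_1+\cdots+c_ng_n,\qquad c_i\in I_D.\]
For each subset $S\subset\{1,\ldots,s\}$, choose by prime avoidance an element $\gamma_S\in I$ which lies in $\p_j$ exactly when $j\notin S$. After multiplying it by a monomial, we may assume that $\gamma_S$ and $\gamma_Sg_n$ lie in $\fb_C$.

Put $u=\chi(Nm)$, where $N$ is so large that the following two conditions hold.
\begin{itemize}
\item[(a)] The entries of $u^2(g-e_1)$ lie in $\fb_C$.
\item[(b)] For every $S$, the element $u^{-2}(c_n+\gamma_S)$ is an $R$-linear combination of monomials $\chi(w)$ with $w\in C'-\Q_{>0}m$.
\end{itemize}
Condition (a) can be met because every interior point of $D$ is the sum of an interior point of $C$ and a multiple of $m$. Condition (b) can be met because the finitely many elements $c_n+\gamma_S$ lie in $A_D$.

Now take $S=\{j:u^2+c_n\in\p_j\}$. Then $z=u^2+c_n+\gamma_S$ lies in none of the $\p_j$. Set
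\[h=u^2g+\bigl((1-b)^2+\gamma_Sg_n\bigr)e_n,\qquad J=\fk+zF.\]
By (a), we have $h\in A_C^n$ and $h\equiv u^2e_1+e_n\pmod{\fb_C}$. Also $h\equiv u^2g\pmod{I^2}$. This proves (1).

Since $z\equiv u^2\pmod I$, we have $I+J=F$. Since $h_n\equiv zg_n\pmod\fk$, the column $h$ generates $\fk+zg_nF=I\cap J$. A prime containing $J$ does not contain $g_n$, so it strictly contains some $\p_j$. This proves (2).

The ideal $J$ contains $h_n$, so it is finite over $C$. Let $\nu$ be a valuation of $F/J$ which is nonnegative on $A_{C'}$. If $\nu(m)<0$, then $u^{-2}(c_n+\gamma_S)$ has positive value by (b). This is impossible, as this element is $-1$ modulo $J$. Hence $\nu(m)\geq0$. So $\nu$ is nonnegative on $A_C$, and therefore on $F$. This proves (3).
\end{proof}

When the cone contains enough lines, no descent is needed.

\begin{lemma}\label{lines}
Let $C$ be full. Let $W\supset K$ be a subspace such that $W+L(C)=\Q^l$ and $\dim A_{C\cap W}<n$. Then every pair which is finite over $C$ lifts to $C$.
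\end{lemma}

\begin{proof}
Let $(I,f)$ be such a pair. Changing $f$ modulo $I^2$, we may assume that $f\in A_C^n$ and $f\equiv e_1\pmod{\fb_C}$. Then $(f)+\fb_CI_C^2=I_C$ in $A_C$. By Lemmas \ref{move} and \ref{link}, we may replace $I$ by a residual ideal and assume $\Ht I\geq n$. If $I=F$, then $e_1$ is a lift. So let $I\neq F$.

Choose lattice points $y_1,\ldots,y_k\in L(C)$ which form a basis of $\Q^l/W$. Put $Y_i=\chi(y_i)$ and $B=A_{C\cap W}$. Since $K\subset W$, the degrees of the $Y_i$ are linearly independent modulo the span of the degrees occurring in $B$. So $B'=B[Y_1^{\pm1},\ldots,Y_k^{\pm1}]$ is a Laurent polynomial ring. We have $C=(C\cap W)+\sum\Q y_i$, so $A_C$ is integral over $B'$. By lying over and incomparability, $\Ht(I\cap B')\geq n>\dim B$. In particular $k\geq1$.

Apply Lemma \ref{lead} to the contractions of $I\cap B'$ to $B[Y_1,\ldots,Y_k]$ and to $B[Y_1^{-1},\ldots,Y_k^{-1}]$, and divide by the leading terms. We get elements $1-b_-$ and $1-b_+$ of $I\cap B'$ such that all exponents of $Y$ in $b_-$ are lexicographically negative, and all those in $b_+$ are lexicographically positive. Choose a linear form $\lambda$ with $\lambda(W)=0$ and $\lambda(y_1)\gg\cdots\gg\lambda(y_k)>0$. Then $b_\pm$ is an $R$-linear combination of monomials $\chi(v)$ with $v\in C$ and $\pm\lambda(v)>0$.

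Put $C_0=C\cap\ker\lambda$. Since $W+L(C)=\Q^l$, the space $W$ meets the interior of $C$. So $C_0$ spans $\ker\lambda$. By Lemma \ref{monic}, it suffices to show that $I$ is finite over $C_0$.

Let $\nu$ be a valuation of $F/I$ which is nonnegative on $A_{C_0}$, and choose $y\in L(C)$ with $\lambda(y)=1$. For $v\in C$ we have $v-\lambda(v)y\in C_0$, hence $\nu(v)\geq\lambda(v)\nu(y)$. If $\nu(y)>0$, then $\nu(b_+)>0$. If $\nu(y)<0$, then $\nu(b_-)>0$. Both are impossible, since $b_\pm\equiv1\pmod I$. So $\nu(y)=0$. Thus $\nu$ is nonnegative on $A_C$, and therefore on $F$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{key}
Let $C$ be a full cone and $\tau=\trdeg_RF_0$. Assume one of the following.
\begin{itemize}
\item[(i)] $n\geq\dim R+\tau+2$.
\item[(ii)] $n\geq\dim R+\tau+1$, and $C\cap K$ spans $K$.
\end{itemize}
Then every pair which is finite over $C$ lifts to $C$.
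\end{theorem}

\begin{proof}
We use descending induction on $\dim L(C)$. Put $V=K+L(C)$.

\medskip\noindent
\textbf{Case 1.} \emph{No hyperplane $H\supset V$ is spanned by $C\cap H$.} This includes the case $L(C)=\Q^l$.

Let $w$ be an interior point of $C$. Any hyperplane $H$ through $w$ is spanned by $C\cap H$, so $V+\Q w=\Q^l$. Under (i), put $W=K+\Q w$. Then $\trdeg_RA_{C\cap W}\leq\tau+1$. Under (ii), the space $V$ is spanned by $C\cap V$, so it is not a hyperplane, and $V=\Q^l$. We then put $W=K$, so that $\trdeg_RA_{C\cap W}\leq\tau$. In both cases $W+L(C)=\Q^l$, and $\dim A_{C\cap W}<n$ by the dimension inequality \cite[Theorem 15.5]{Mat}. Lemma \ref{lines} applies.

\medskip\noindent
\textbf{Case 2.} \emph{Some hyperplane $H\supset V$ is spanned by $C_0=C\cap H$.}

Choose lattice points $m_1,\ldots,m_k\notin H$ which generate $C$ together with $C_0$. Put
\[C_i=C_{i-1}+\Q_{\geq0}m_i,\qquad D_i=C_{i-1}+\Q m_i\qquad(1\leq i\leq k).\]
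These cones are full, and $C_k=C$. The space $L(D_i)$ contains $L(C)$ and $m_i$, so it is larger than $L(C)$. Since $D_i\supset C_0\supset C\cap K$, the hypothesis of the theorem passes to $D_i$. Thus the theorem holds for each $D_i$.

We show by induction on $i$ that every pair which is finite over $C_i$ lifts to $C$. For $i=0$ this is Lemma \ref{monic}. Let $i\geq1$, and let $(I,f)$ be finite over $C_i$. It is finite over $D_i$, so it lifts to $D_i$. Apply Lemma \ref{delete} to $C_{i-1}$ and $m_i$. We obtain $h\in A_{C_i}^n\subset A_C^n$ with $h_n\equiv1\pmod{\fb_C}$, a unit $u$, and a pair $(J,h)$ which is finite over $C_{i-1}$. By induction, $(J,h)$ lifts to $C$. By Lemma \ref{link}, so does $(I,u^{-2}h)$. Since $u^{-2}h\equiv f\pmod{I^2}$, the proof is complete.
\end{proof}

\section{Efficient generation over graded rings}

In this section a \emph{graded ring} is a $\Z^r$-graded ring $A$ which is finitely generated over the Noetherian ring $A_0$. If $B$ is a graded domain, then inverting all its nonzero homogeneous elements gives a Laurent polynomial ring over a field $\kappa(B)$, the part of degree zero. We put $\tau(B)=\trdeg_{B_0}\kappa(B)$.

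\begin{definition}
For a graded domain $B$ let
\[\epsilon(B)=\begin{cases}\dim B_0&\text{if }\tau(B)=0,\\ \dim B_0+\tau(B)+1&\text{if }\tau(B)>0.\end{cases}\]
For a graded ring $A$, let $e(A)$ be the supremum of $\epsilon(A/\p)$ over all homogeneous primes $\p$.
\end{definition}

Clearly $e(A/\fa)\leq e(A)$ for every homogeneous ideal $\fa$.

\begin{lemma}\label{bound}
\begin{enumerate}
\item If $A$ is a finitely generated $\Z^r$-graded $R$-subalgebra of $R[X_1^{\pm1},\ldots,X_r^{\pm1}]$, then $e(A)\leq\dim R$.
\item If $A$ is a graded affine domain over a field $k\subset A_0$, and its degrees generate $\Z^r$, then $e(A)\leq\dim A-r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\p$ be a homogeneous prime and $\tau=\tau(A/\p)$. Let $S$ be the set of homogeneous elements outside $\p$. The ring $O=(S^{-1}A)_0$ is local, with residue field $\kappa(A/\p)$.

(1) The prime $\p$ contains $A\cap\q_0R[X_1^{\pm1},\ldots,X_r^{\pm1}]$ for some minimal prime $\q_0$ of $R$. So we may assume that $R$ is a domain. Then $O$ lies in the fraction field of $R$ and dominates $R_\q$, where $\q=\p\cap R$. The dimension inequality gives $\dim O+\tau\leq\Ht\q$. If $\tau>0$, then $O$ is not a field, and $\tau+1\leq\Ht\q$. In either case $\epsilon(A/\p)\leq\dim R/\q+\Ht\q\leq\dim R$.

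(2) We have $\dim(A/\p)_0+\tau=\trdeg_k\kappa(A/\p)\leq\trdeg_kO\leq\trdeg_k\kappa(A)=\dim A-r$.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a graded ring, $I$ be any ideal and $\fc$ be a homogeneous ideal of $A$. Let $P$ be a projective $A$-module of admissible rank
\[n\geq\max\{e(A)+1,\ \dim A/I+2\}.\]
Then every surjection $P\to I/\fc I^2$ lifts to a surjection $P\to I$.
\end{theorem}

\begin{proof}
The hypotheses pass to quotients by homogeneous ideals. By Noetherian induction, we may assume that $A\neq0$ and that the theorem holds for $A/\fa$ for every nonzero homogeneous ideal $\fa$. Let $f\in P^*$ satisfy $(f)+\fc I^2=I$.

\medskip\noindent
\textbf{Step 1.} \emph{We may replace $\fc$ by $\fa\fc$, for any nonzero homogeneous ideal $\fa$.}

Apply the theorem over $A/\fa$. After changing $f$ modulo $\fc I^2$, we have $(f)+\fa=I+\fa$. Then $(f)+\fa\fc I^2=I$. Indeed, at a prime containing $\fc I$ we have $(f)=I$ by Nakayama's lemma. At a prime containing $\fa$ but not $I$, the ideal $(f)$ is the unit ideal. At every other prime, $\fa\fc I^2$ is the unit ideal.

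If $\fc=0$, there is nothing to prove. If $A$ is not a domain, it has two nonzero homogeneous ideals with product zero, and two applications of Step 1 finish the proof. So we assume that $A$ is a domain and $\fc\neq0$.

\medskip\noindent
\textbf{Step 2.} \emph{Choice of a cone.}

Put $R=A_0$. Projective modules over a Laurent polynomial ring over a field are free \cite{Sw}. Hence $P_s$ is free for some nonzero homogeneous $s$. Choose nonzero homogeneous generators $a_1,\ldots,a_l$ of the $R$-algebra $A$, which include $s$ and an element of $\fc$. Put
\[x=a_1\cdots a_l,\qquad F=A_x,\qquad \chi(v)=a_1^{v_1}\cdots a_l^{v_l}.\]
We are in the setting of Section 3, with $\trdeg_RF_0=\tau(A)$. We want a cone $C\supset\Q_{\geq0}^l$ which satisfies the hypothesis of Theorem \ref{key}, and for which $A_C$ is finite over $A$.

If $\tau(A)>0$, take $C=\Q_{\geq0}^l$. Then $A_C=A$, and condition (i) holds because $n>\epsilon(A)$.

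Suppose $\tau(A)=0$. Let $w_1,\ldots,w_t\in\Z^l$ be a basis of $K$. The elements $\chi(w_j)$ are algebraic over $R$. So there is a nonzero $\rho\in R$ such that all $\rho\chi(w_j)$ are integral over $R$. Append $\rho$ to the list of generators, and change $l,x,F,\chi,K$ accordingly. The new space $K$ is spanned by $e_l$ and the vectors $e_l+w_j$. Let $C$ be the cone generated by $\Q_{\geq0}^l$ and these vectors. Then condition (ii) holds. Each $\chi(v)$ with $v\in C\cap\Z^l$ has a power in $A[\rho\chi(w_1),\ldots,\rho\chi(w_t)]$, so $A_C$ is finite over $A$.

In both cases $x$ is the monomial of an interior point of $C$. Since $A_C\subset A_x$ is finite over $A$, we have $x^NA_C\subset xA$ for some $N\geq1$.

\medskip\noindent
\textbf{Step 3.} \emph{Removal of the residual ideal.}

As $x\in\fc$, Step 1 with $\fa=xA$ allows us to assume $(f)+xI^2=I$. By Lemma \ref{move}, we may assume
\[(f)=I\cap J,\qquad J+xI=A,\qquad \Ht J\geq n.\]
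Choose an isomorphism $\iota:F^n\to P_x^*$. Then $(JF,\iota^{-1}f)$ is a pair. It is finite over $C$, since $F/JF=A/J$. By Theorem \ref{key}, it has a lift $g\in A_C^n$. The entry $g_1$ is a unit modulo $x^NA_C$ by Lemma \ref{dict}(1). By Lemma \ref{square} with $u=1$, we may assume $g\equiv e_1\pmod{x^NA_C}$.

Now $g\in A^n$ and $g\equiv e_1\pmod{xA}$. The ideals $(g)$ and $J$ of $A$ are both comaximal with $x$, and they agree in $A_x$. So they are equal. Lemma \ref{subtr}, with $\fb=xA$, gives $f'\equiv f\pmod{xI^2}$ such that $(f')=I$.
\end{proof}

Lemma \ref{bound} now gives Theorems \ref{main1} and \ref{main3}.

\begin{corollary}\label{sub}
Let $\dim R=d$, and let $A$ be a graded quotient of a finitely generated $\Z^r$-graded $R$-subalgebra of $R[X_1^{\pm1},\ldots,X_r^{\pm1}]$. Then the conclusion of Theorem \ref{main} holds for all admissible $n\geq\max\{d+1,\dim A/I+2\}$.
\end{corollary}

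\begin{corollary}\label{torus}
Let $A$ be as in Lemma \ref{bound}(2) and $c=\dim A-r$. Then the conclusion of Theorem \ref{main} holds for all admissible $n\geq\max\{c+2,\dim A/I+2\}$.
\end{corollary}

The next two corollaries, together with Lemma \ref{bound}(1), contain Theorem \ref{main2}.

\begin{corollary}\label{eff}
Let $A$ be a graded affine domain over a field $k$, and $I$ be a proper ideal with $\mu(I/I^2)\geq\max\{e(A)+1,\dim A/I+2\}$. If $k$ is algebraically closed or finite, then $\mu(I)=\mu(I/I^2)$. Over any other field the same holds, except possibly when $\mu(I/I^2)=\Ht I=\dim A/I+2$.
\end{corollary}

\begin{proof}
Put $n=\mu(I/I^2)$. By Krull's theorem, $n\geq\Ht I=\dim A-\dim A/I$. Hence $2n\geq\dim A+2$, with equality only in the exceptional case. So $n$ is admissible. Apply Theorem \ref{main} with $P=A^n$ and $\fc=A$.
\end{proof}

\begin{corollary}\label{nori}
Let $A$ be as in Corollary \ref{sub}, with $R$ finitely generated over $\Z$ or an algebraically closed field. Let $I\subset A[T]$ be an ideal of height $n\geq d+1$, where $2n\geq\dim A+3$. Let $P$ be a projective $A[T]$-module of rank $n$. Then every surjection $P\to I/TI^2$ lifts to a surjection $P\to I$. For arbitrary $R$, the same holds if $2n\geq\dim A+4$.
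\end{corollary}

\begin{proof}
The ring $A[T]$ is again as in Corollary \ref{sub}, with $r+1$ variables. The rank $n$ is admissible for it, and $\dim A[T]/I\leq\dim A+1-n\leq n-2$. Take $\fc=(T)$.
\end{proof}

For $2n\geq\dim A+3$, the Euler class group $E^n(A)$ of \cite{BS3} is generated by the classes of surjections $A^n\to I/I^2$ with $\Ht I=n$. Such a class is zero if the surjection lifts to a surjection onto $I$. Since $\dim A/I\leq n-3$ here, we obtain the following.

\begin{corollary}
Let $A$ be a graded ring. Then $E^n(A)=0$ whenever $n>e(A)$ and $2n\geq\dim A+3$. In particular, all these Euler class groups vanish for an affine monoid algebra over any field.
\end{corollary}

We also get analogues of the theorem of Eisenbud and Evans \cite{EE2} on the number of equations of an algebraic set, and of Forster's conjecture, which was proved for polynomial rings by Sathaye and by Mohan Kumar, see \cite{MK}.

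\begin{corollary}
Let $A$ be a graded affine domain over a field, of dimension $N\geq3$, with $e(A)<N$. This holds, for instance, if the degrees generate a group of rank at least two. Let $I$ be an ideal of height $h\geq2$. Then $I$ is generated up to radical by $N$ elements. If $I$ is locally generated by $h$ elements, then $\mu(I)\leq N$.
\end{corollary}

\begin{proof}
The integer $N$ is admissible, and $\dim A/I\leq N-2$. By prime avoidance there is $f\in A^N$, with entries in $I$, such that every prime containing $(f)$ but not $I$ has height $N$. These primes are isolated points of $V((f))$. So $(f)=I'\cap J$ with $I'+J=A$ and $\sqrt{I'}=\sqrt I$. Then $(f)+I'^2=I'$, and Theorem \ref{main} gives $\mu(I')\leq N$. If $I$ is locally generated by $h$ elements, Forster's bound \cite{Fo} gives $\mu(I/I^2)\leq h+\dim A/I=N$, and Theorem \ref{main} applies to $I$ itself.
\end{proof}

We close by showing that the bounds on the rank in Theorems \ref{main1} and \ref{main3} cannot be lowered.

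\begin{example}\label{sharp}
(1) Let $R$ be the coordinate ring of the real $3$-sphere, and take $A=R$, so that $d=3$. The maximal ideal $I$ of a real point satisfies $\mu(I/I^2)=3$. It is not generated by three elements, since a map $S^3\to\mathbb{R}^3$ cannot have exactly one zero if that zero is nondegenerate. The rank $n=3$ is admissible. So $d+1$ cannot be replaced by $d$.

(2) Let $B=\mathbb{C}[X,Y,Z,W]/(X^5+Y^5+Z^5+W^5)$ and $A=B[T]$. Bhatwadekar, Mohan Kumar and Srinivas found an ideal $I\subset A$ of height $3$ and a surjection from a projective module of rank $3$ onto $I/TI^2$ which does not lift to a surjection onto $I$, see \cite[Example 6.4]{BS1}. The ring $A$ is $\Z^2$-graded of dimension $4$, so $c=2$. The rank $n=3=c+1$ is admissible, and $\dim A/I+2=3$. So $c+2$ cannot be replaced by $c+1$.
\end{example}

\end{document}
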